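\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Gknp}{G^k(n,p)}
\newcommand{\T}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Catching a robber on a random hypergraph, one cop at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \emph{Cops and Robber} on a hypergraph, a team of cops pursues a robber along the hyperedges, and the \emph{cop number} is the size of the smallest team that can force a capture. Erde, Kang, Lehner, Mohar and Schmid proved that, for a wide range of $k$ and $p$, the random $k$-uniform hypergraph $G^k(n,p)$ has cop number $O(\sqrt{n/k}\,\log n)$ with high probability, and they refined this bound to the minimum of two zigzag curves. We give a short, self-contained proof of their results. The cops are placed one at a time so as to decrease a potential, which makes Hall's theorem unnecessary. The expansion of $G^k(n,p)$ comes from a one-step estimate that is linear in the \emph{reciprocal} of the size of a set, and is therefore easy to iterate. The argument also extends the bounds on the cop number to every $k\geq 2$.
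\end{abstract}

\maketitle

\section{Introduction and results}
\subsection{Motivation}

\emph{Cops and Robber} is a pursuit game due to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW}. One player puts some cops on the vertices of a graph $G$, possibly several on one vertex, and the other player then puts down a robber. They take turns, cops first, and both see the whole position. In a turn, each piece of the player concerned either stays where it is or steps to an adjacent vertex. The \emph{cop number} $c(G)$ is the least number of cops that can force one of them onto the robber's vertex. The central problem about it was recorded by Frankl \cite{F}.

\begin{conjecture}[Meyniel]\label{conj:graph}
Connected $n$-vertex graphs have cop number $O(\sqrt n)$.
\end{conjecture}

Erde \cite{E} recently proved the bound $O(n^{3/4}\log n)$, and reports that Geneson found essentially the same bound independently. More is known for the binomial random graph $G(n,p)$. Bollob\'as, Kun and Leader \cite{BKL} showed that whp\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} its cop number is $O(\sqrt n\log n)$ once $np$ exceeds a suitable multiple of $\log n$. \L uczak and Pra\l at \cite{LP} found that for $np=n^{\alpha}$ the exponent of the cop number is a zigzag function of $\alpha$, and Pra\l at and Wormald \cite{PW} verified Conjecture~\ref{conj:graph} for random graphs.

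The same game can be played on a $k$-uniform hypergraph, or \emph{$k$-graph}, by calling two vertices adjacent when some edge contains both. Erde, Kang, Lehner, Mohar and Schmid proposed that large edges help the cops.

\begin{conjecture}[\cite{EKLMS}]\label{conj:hyper}
Connected $n$-vertex $k$-graphs have cop number $O(\sqrt{n/k})$.
\end{conjecture}

Their evidence concerns the random $k$-graph $\Gknp$ on $[n]$, whose edges are the $k$-sets chosen independently with probability $p$. Throughout, we write
\[
\Delta\coloneqq p\binom{n-1}{k-1}
\]
for the expected number of edges through a vertex. They proved that whp $c(\Gknp)=O(\sqrt{n/k}\,\log n)$ when $k=\omega(\log n)$ and $n/k\geq\Delta=\omega(\log^3 n)$, together with sharper bounds depending on the degree. Dias do Couto \cite{D} has since removed the factor $\log n$ when $k\geq\log^3 n$. He builds on the expansion estimates and the matching argument of \cite{EKLMS}, and adds further teams of cops in the manner of \cite{PW}. The purpose of this paper is to give a much shorter proof of the results of \cite{EKLMS}.

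\subsection{Main results}

The first two theorems are deterministic. They concern \emph{$\xi$-expanding} $k$-graphs, a notion from \cite{EKLMS} that we recall in Definition~\ref{def:exp}. Roughly, it says that neighbourhoods grow at each step by a factor of $d$, the average number of vertices within distance one of a vertex, with a total error of at most a factor $\xi^{-1}$.

\begin{thm}\label{thm:sqrt}
Every $\xi$-expanding $k$-graph $G$ on $n$ vertices satisfies
\[
c(G)\leq 9\xi^{-2}\sqrt{\frac nk}\,\log n .
\]
\end{thm}

\begin{thm}\label{thm:regimes}
Let $G$ be a $\xi$-expanding $k$-graph on $n$ vertices with average vertex degree $d$, and let $j\in\N$.
\begin{enumerate}
\item\label{r:1} If $n^{\frac1{2j+1}}\leq d\leq (n/k)^{\frac1{2j}}$, then
$c(G)\leq 7\xi^{-2}d^j\left\lceil \dfrac{n\log n}{d^{2j+1}}\right\rceil$.
\item\label{r:2} If $(n/k)^{\frac1{2j}}\leq d\leq n^{\frac1{2j}}$, then
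$c(G)\leq \left(3\xi^{-2}+4\xi^{-1}\log n\right)\dfrac{n}{kd^j}$.
\item\label{r:3} If $n^{\frac1{2j}}\leq d\leq (nk)^{\frac1{2j}}$, then
$c(G)\leq 7\xi^{-2}\dfrac{d^j}{k}\max\left\{\left\lceil\dfrac{n\log n}{d^{2j}}\right\rceil,\left\lceil\dfrac{k\log n}{d^{j}}\right\rceil\right\}$.
\item\label{r:4} If $(nk)^{\frac1{2j}}\leq d\leq n^{\frac1{2j-1}}$, then
$c(G)\leq \left(3\xi^{-2}+4\xi^{-1}\log n\right)\dfrac{n}{d^j}$.
\end{enumerate}
\end{thm}

These are Theorems 1.5 and 1.6 of \cite{EKLMS}, where the constants $9$ and $7$ are both $20$. In \eqref{r:2} and \eqref{r:4}, that paper fixes $\xi$ and has $20\xi^{-1}\log n$ in place of our bracket, which is smaller as soon as $\log n\geq 1/(5\xi)$.\footnote{The argument in \cite{EKLMS} also needs $n$ to be large in terms of $\xi$ here. In regime \eqref{r:4} it places on average $10nd^{-j}\log n$ cops in a set of $\xi n$ vertices and requires up to $\xi^{-1}d^{j-1}$ of them. When $d^{2j-1}=n$, this forces $\log n=\Omega(1/\xi)$.} The next theorem contains Theorem 1.7 of \cite{EKLMS}.

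\begin{thm}\label{thm:random}
If $k\geq\log n$ and $\log^3 n\leq\Delta\leq n/k$, then whp $\Gknp$ is $\frac1{40}$-expanding.
\end{thm}

Together, the three theorems give the bounds of \cite{EKLMS} for $\Gknp$. For this conclusion it turns out that no lower bound on $k$ is needed.

\begin{coro}\label{cor:all}
If $k=k(n)\geq2$ and $\log^3 n\leq\Delta\leq n/k$, then whp
\[
c\left(\Gknp\right)=O\left(\sqrt{\frac nk}\,\log n\right).
\]
Moreover, whp $d=\Theta(k\Delta)$ and the bounds of Theorem~\ref{thm:regimes} with $\xi=\frac1{40}$ hold for $\Gknp$ up to an absolute constant factor.
\end{coro}

\subsection{Techniques}

We use the same two strategies as \cite{EKLMS}. Once the robber has chosen his starting vertex, the cops occupy either every vertex of a ball around it, as in \cite{LP}, or every edge of such a ball, an idea introduced in \cite{EKLMS}. What changes is how the cops are placed and how expansion is proved.

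In \cite{EKLMS} the cops form a random set. Hall's condition is then checked by Chernoff and union bounds, separately for small and large sets and for each regime. We instead add cops one by one. For every possible starting vertex of the robber, a new cop is committed at once to any unassigned target that it can reach in time. An exponential potential shows that some position for the new cop always makes enough progress, and this one calculation serves all four regimes. Averaging against such a potential goes back to Erd\H os and Selfridge \cite{ES} and Raghavan \cite{R}. Cops are also selected one at a time in \cite{E}, where each one intercepts a proportion of the remaining robber trajectories.

For expansion, \cite{EKLMS} first counts the edges meeting a set $A$, and then bounds their overlaps by a union bound over all sets of edges. The resulting errors decay only logarithmically, so their product needs a careful analysis, and the last steps before a ball fills the hypergraph are treated separately. We estimate the neighbourhood $N_V(A)$ directly. Each potential edge affects whether $w\in N_V(A)$ for at most $k$ vertices $w$, so the read-$k$ Chernoff bound of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS} applies. We record the outcome in the form
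\[
\frac1{|N_V(A)|}\leq\frac{1+O(1/\log n)}{d|A|}+\frac4n .
\]
This holds for sets of every size, and iterating it produces a geometric series. Overlaps between edges then matter only up to a constant factor, for which the usual first moment bound on dense subsets is enough.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains the notation and the concentration inequality, with its proof. Theorems~\ref{thm:sqrt} and~\ref{thm:regimes} are proved in Section~\ref{sec:det}, and Theorem~\ref{thm:random} and Corollary~\ref{cor:all} in Section~\ref{sec:random}. Section~\ref{sec:discussion} mentions what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and $\N=\{1,2,\dots\}$. Let $G$ be a $k$-graph on $n\geq k\geq2$ vertices. For $A\subseteq V(G)$ and an integer $r\geq0$, let $N_V^r(A)$ be the set of vertices at distance at most $r$ from $A$, and put $N_V(A)\coloneqq N_V^1(A)$. For $B\subseteq E(G)$, let $V_B$ be the union of the edges in $B$, and put $N_V^r(B)\coloneqq N_V^r(V_B)$. For a vertex $v$ and $r\in\N$, let $N_E^r(v)$ be the set of edges that meet $N_V^{r-1}(v)$. The union of these edges is $N_V^r(v)$, unless $v$ is isolated. The \emph{average vertex degree} of $G$ is $d\coloneqq\frac1n\sum_v|N_V(v)|$.

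\begin{definition}[\cite{EKLMS}]\label{def:exp}
Let $0<\xi\leq1$. We call $G$ \emph{$\xi$-expanding} if $d\geq k$ and, for all $r\in\N$,
\begin{enumerate}[label=\textbf{(A.\arabic*)}]
\item\label{A1} $|N_E^r(v)|\leq\xi^{-1}d^r/k$ for all $v\in V(G)$, provided that $d^r\leq\sqrt{nk}$;
\item\label{A2} $\xi\min\{|A|d^r,n\}\leq|N_V^r(A)|\leq\xi^{-1}|A|d^r$ for all $A\subseteq V(G)$;
\item\label{A3} $\xi\min\{|B|kd^r,n\}\leq|N_V^r(B)|$ for all $B\subseteq E(G)$.
\end{enumerate}
\end{definition}

Our only probabilistic tool is a form of the read-$k$ Chernoff bound \cite{GLSS}. We include its known derivation from H\"older's inequality, the first step of which is due to Finner \cite{Fi}; see also \cite{PRW}.

\begin{thm}\label{thm:readk}
Let $X_1,\dots,X_M$ be independent Bernoulli variables. Let $Y_1,\dots,Y_n$ be $\{0,1\}$-valued functions of them, such that for each $i$ at most $k$ of the $Y_w$ depend on $X_i$. Put $Y=\sum_wY_w$ and $\mu=\E Y$. Then for $0<\delta\leq1$,
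\[
\prob{|Y-\mu|\geq\delta\mu}\leq2\exp\left(-\frac{\delta^2\mu}{4k}\right).
\]
\end{thm}

\begin{proof}
Let $|t|\leq1$ and $F_w=e^{tY_w}$, and write $\E_i$ for the average over $X_i$ alone. H\"older's inequality, applied to the at most $k$ factors that depend on $X_i$, gives $\E_i\prod_wF_w^{1/k}\leq\prod_w(\E_iF_w)^{1/k}$. Replacing $F_w$ by $\E_iF_w$ creates no new dependence, so we may do this for each $i$ in turn. Hence
\[
\E e^{tY/k}\leq\prod_w\left(\E e^{tY_w}\right)^{1/k}\leq e^{(e^t-1)\mu/k}\leq e^{(t+t^2)\mu/k}.
\]
Markov's inequality with $t=\pm\delta/2$ bounds each tail by $e^{(t^2-|t|\delta)\mu/k}=e^{-\delta^2\mu/(4k)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:sqrt} and \ref{thm:regimes}}\label{sec:det}

Both theorems follow by arithmetic from two families of bounds, one for each strategy. On a logarithmic scale, these families trace out the two zigzag curves of \cite{EKLMS}.

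\begin{lem}\label{lem:two}
Let $G$ be a $\xi$-expanding $k$-graph on $n$ vertices. Then for integers $j$,
\begin{align}
c(G)&\leq3\xi^{-2}d^j+4\xi^{-1}\max\left\{\frac n{d^{j+1}},1\right\}\log n &&\text{if } j\geq0,\label{eq:V}\\
c(G)&\leq3\xi^{-2}\frac{d^j}k+4\xi^{-1}\max\left\{\frac n{kd^j},1\right\}\log n &&\text{if } j\geq1\text{ and }d^j\leq\sqrt{nk}.\label{eq:E}
\end{align}
\end{lem}

\begin{proof}
The initial position of the cops is provided by the following claim, which we prove afterwards.

\begin{claim}\label{claim:place}
Let $T,L\geq1$. Suppose that each vertex $v$ has a set $\T_v$ of at most $T$ \emph{targets}, and that each target $t$ has a set $R(t)\subseteq V(G)$. Write $R(U)\coloneqq\bigcup_{t\in U}R(t)$, and suppose that
\[
|R(U)|\geq\xi\min\{|U|L,n\}\qquad\text{for all $v$ and all $U\subseteq\T_v$.}
\]
Then at most $3\xi^{-1}T+4\xi^{-1}\max\{n/L,1\}\log n$ cops can be placed so that, for every $v$, the targets $t\in\T_v$ can be assigned distinct cops, with the cop of $t$ standing in $R(t)$.
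\end{claim}

For \eqref{eq:V}, take $\T_v=N_V^j(v)$ and $R(x)=N_V^{j+1}(x)$. By \ref{A2}, the claim applies with $T=\xi^{-1}d^j$ and $L=d^{j+1}$. If the robber starts at $v$, each cop assigned to a vertex of $\T_v$ walks there and waits. After $j+1$ moves of the cops, all of $N_V^j(v)$ is occupied. The robber has then made only $j$ moves, so he is caught.

For \eqref{eq:E}, we may assume that no vertex is isolated. Otherwise \ref{A2} with large $r$ gives $\xi n\leq 1$, and $c(G)\leq n\leq\xi^{-1}$. Take $\T_v=N_E^j(v)$ and $R(e)=N_V^j(e)$. By \ref{A1} and \ref{A3}, the claim applies with $T=\xi^{-1}d^j/k$ and $L=kd^j$. If the robber starts at $v$, each cop assigned to an edge of $\T_v$ walks to a vertex of that edge and waits. After both sides have made $j$ moves, every edge of $N_E^j(v)$ contains a cop and one of them contains the robber. He is caught in the next move.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:place}]
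Put $\theta=\min\{L/n,1\}$ and $\rho=1+\theta$. We add cops one at a time, keeping for each $v$ the set $U_v\subseteq\T_v$ of targets that have no cop yet. When a cop is put on a vertex $y$, then for every $v$ with $y\in R(U_v)$ we assign it to one target $t\in U_v$ with $y\in R(t)$, and delete $t$ from $U_v$. Consider the potential
\[
\Phi\coloneqq\sum_{v}\left(\rho^{|U_v|}-1\right).
\]
Fix $v$ and write $u=|U_v|$. If $y$ is a uniformly random vertex, then
\[
\prob{y\in R(U_v)}\geq\xi\min\{\theta u,1\}\geq\xi\left(1-\rho^{-u}\right),
\]
because $\rho^{-u}\geq e^{-\theta u}\geq1-\theta u$. On this event the term of $v$ drops by $\theta\rho^{u-1}\geq\theta\rho^u/2$. Its expected drop is therefore at least $\frac{\xi\theta}2(\rho^u-1)$. Summing over $v$, we find a vertex $y$ for which $\Phi$ is multiplied by at most $1-\xi\theta/2\leq e^{-\xi\theta/2}$, and we put the next cop there.

Initially $\Phi<ne^{\theta T}$. So after $m=\lceil2\xi^{-1}(T+2\theta^{-1}\log n)\rceil$ cops we have $\Phi<1/n\leq\theta$. A non-empty $U_v$ would contribute at least $\theta$, so all targets have been assigned. Finally, $m\leq3\xi^{-1}T+4\xi^{-1}\theta^{-1}\log n$.
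\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
In regime \eqref{r:1} use \eqref{eq:V}. Since $d^{j+1}\leq d^{2j}\leq n$, the maximum equals $d^j\cdot n/d^{2j+1}$. In regime \eqref{r:2} use \eqref{eq:E}, noting that $1\leq d^j/k\leq n/(kd^j)$. In regime \eqref{r:3} use \eqref{eq:E}, writing the maximum as $(d^j/k)\max\{n/d^{2j},k/d^j\}$. In regime \eqref{r:4} use \eqref{eq:V} with $j-1$ in place of $j$, noting that $1\leq d^{j-1}\leq n/d^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Put $s=\sqrt{n/k}\geq1$ and choose $j\geq0$ with $d^j\leq s<d^{j+1}$. If $d^{j+1}\geq\sqrt{nk}$, then $n/d^{j+1}\leq s$, and we use \eqref{eq:V}. Otherwise both $d^{j+1}/k$ and $n/(kd^{j+1})$ are at most $s$, and we use \eqref{eq:E} with $j+1$ in place of $j$. Either way,
\[
c(G)\leq3\xi^{-2}s+4\xi^{-1}s\log n\leq9\xi^{-2}s\log n. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:random}}\label{sec:random}

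In this section $G=\Gknp$, where $k\geq2$ and $\log^3n\leq\Delta\leq n/k$, and $n$ is sufficiently large. We set
\[
\delta\coloneqq\frac{10}{\log n}\qquad\text{and}\qquad\sigma\coloneqq\min\left\{n^{1-4/k},\frac n4\right\}.
\]
The first lemma describes one step of vertex expansion.

\begin{lem}\label{lem:step}
Whp $k\Delta/20\leq d\leq2k\Delta$, and every non-empty $A\subseteq[n]$ satisfies
\begin{equation}\label{eq:step}
|N_V(A)|\leq(1+3\delta)d|A|\qquad\text{and}\qquad\frac1{|N_V(A)|}\leq\frac1{(1-3\delta)d|A|}+\frac4n .
\end{equation}
\end{lem}

\begin{proof}
Put $D=(k-1)\Delta\leq n$, and let $\mu_a=\E|N_V(A)|$ for a set $A$ of size $a\geq1$. Clearly $\mu_1\leq1+D$. For a lower bound, let $w\notin A$ and let $x$ be the proportion of the $k$-sets through $w$ that meet $A$. Then
\[
x\geq1-\left(1-\frac an\right)^{k-1}\geq1-e^{-a(k-1)/n}\qquad\text{and}\qquad\prob{w\in N_V(A)}\geq1-e^{-\Delta x}.
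\]
Two applications of the inequality $1/(1-e^{-z})\leq1+1/z$, valid for $z>0$, give
\[
\frac1{\prob{w\in N_V(A)}}\leq1+\frac1{\Delta x}\leq1+\frac1\Delta+\frac n{aD}\leq2+\frac n{aD}.
\]
The resulting bound is trivially true for $w\in A$ as well, so
\begin{equation}\label{eq:mean}
\frac1{\mu_a}\leq\frac1{aD}+\frac2n .
\end{equation}

Let $a_0=\lceil n/D\rceil$. For $a\leq a_0$ we have $aD\leq2n$, so \eqref{eq:mean} gives $\mu_a\geq aD/5\geq ak\Delta/10$. Whether $w\in N_V(A)$ depends only on the $k$-sets containing $w$. Hence Theorem~\ref{thm:readk} applies to $|N_V(A)|$, and a deviation of $\delta\mu_a$ or more has probability at most $2e^{-\delta^2a\Delta/40}\leq2n^{-5a/2}$. There are at most $n^a$ sets of size $a$, so whp
\begin{equation}\label{eq:conc}
(1-\delta)\mu_{|A|}\leq|N_V(A)|\leq(1+\delta)\mu_{|A|}\qquad\text{whenever }1\leq|A|\leq a_0 .
\end{equation}

Assume \eqref{eq:conc}. Then each $|N_V(v)|$, and hence also $d$, lies between $(1-\delta)\mu_1$ and $(1+\delta)\mu_1$. This gives the bounds on $d$. It also gives $|N_V(v)|\leq(1+3\delta)d$, and so the first part of \eqref{eq:step}. Moreover $d\leq(1+\delta)(1+D)$ and $\delta D\geq1$, whence $(1-3\delta)d\leq(1-\delta)D$. For $|A|\leq a_0$, the second part of \eqref{eq:step} now follows from \eqref{eq:mean} and \eqref{eq:conc}. A larger set $A$ has a subset of size $a_0$, for which the right side of \eqref{eq:mean} is at most $3/n$. Thus $|N_V(A)|\geq(1-\delta)n/3\geq n/4$, which is again enough.
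\end{proof}

The second lemma lets us pass between edges and vertices.

\begin{lem}\label{lem:sparse}
Whp every $B\subseteq E(G)$ with $|V_B|\leq\sigma$ satisfies $|V_B|\geq k|B|/4$.
\end{lem}

\begin{proof}
Fix a set $S$ of $s$ vertices, where $1\leq s\leq\sigma$. We have $p\binom nk=n\Delta/k\leq n^2\leq(n/s)^{k/2}$, so the expected number of edges inside $S$ is
\[
p\binom sk\leq p\binom nk\left(\frac sn\right)^k\leq\left(\frac sn\right)^{k/2}.
\]
Hence $S$ contains at least $b=\lceil4s/k\rceil$ edges with probability at most $\left(p\binom sk\right)^b\leq(s/n)^{2s}$. As $\binom ns\leq(en/s)^s$, the probability that this happens for some $S$ is at most $\sum_{1\leq s\leq n/4}(es/n)^s$. This sum is $o(1)$, since its $s$-th term is at most $(e/4)^s$ and tends to zero for each fixed $s$. Now take $S=V_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Assume the conclusions of Lemmas~\ref{lem:step} and~\ref{lem:sparse}. In particular $d\geq k$ and $d\to\infty$. The least integer $r_0$ with $d^{r_0}\geq n$ is therefore $o(\log n)$, so $\frac12\leq(1\pm3\delta)^r\leq2$ for all $r\leq r_0$. For such $r$ and non-empty $A$, iterating \eqref{eq:step} gives $|N_V^r(A)|\leq2|A|d^r$ and, since $(1-3\delta)d\geq2$,
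\[
\frac1{|N_V^r(A)|}\leq\frac1{(1-3\delta)^rd^r|A|}+\frac4n\left(1+\frac12+\frac14+\cdots\right)\leq\frac2{|A|d^r}+\frac8n .
\]
Thus
\begin{equation}\label{eq:balls}
\tfrac1{10}\min\{|A|d^r,n\}\leq|N_V^r(A)|\leq2|A|d^r .
\end{equation}
This extends to $r>r_0$, because then $n/10\leq|N_V^{r_0}(A)|\leq|N_V^r(A)|\leq n\leq d^r$. We have proved \ref{A2}, so far without using that $k\geq\log n$.

That assumption gives $\sigma\geq e^{-4}n$. Since $k\leq n/\Delta=o(n)$ and $d\to\infty$, it follows that
\begin{equation}\label{eq:sigma}
2\sqrt{nk}\leq\sigma\qquad\text{and}\qquad n\leq\sigma d .
\end{equation}
If $d^r\leq\sqrt{nk}$ and $B=N_E^r(v)$, then $|V_B|\leq|N_V^r(v)|\leq2d^r\leq\sigma$. Lemma~\ref{lem:sparse} gives $|B|\leq8d^r/k$, which proves \ref{A1}. Finally, by the same lemma every $B\subseteq E(G)$ has $|V_B|\geq k|B|/4$ or $|V_B|>\sigma\geq n/d$. In both cases, \eqref{eq:balls} with $A=V_B$ gives $|N_V^r(B)|\geq\frac1{40}\min\{|B|kd^r,n\}$ for all $r\in\N$, which is \ref{A3}.
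\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The estimate for $d$ is part of Lemma~\ref{lem:step}. Theorems~\ref{thm:sqrt} and~\ref{thm:regimes} were deduced from \eqref{eq:V}, \eqref{eq:E} and $d\geq k$ alone. It therefore suffices to show that whp \eqref{eq:V} and \eqref{eq:E} hold with $\xi=\frac1{40}$, up to a factor of $10$. For $k\geq\log n$ this follows from Theorem~\ref{thm:random} and Lemma~\ref{lem:two}. For every $k\geq2$ we have \ref{A2}, which is all that the proof of \eqref{eq:V} uses.

If $k<10$, then the right side of \eqref{eq:V} is at most $10$ times that of \eqref{eq:E}, since $d\geq k$. If $10\leq k<\log n$, then $\sigma\geq n^{3/5}$, so the first inequality in \eqref{eq:sigma} still holds. The argument above then proves \ref{A1}. It also proves \ref{A3} for all $B\subseteq N_E^j(v)$ with $d^j\leq\sqrt{nk}$, since these sets have $|V_B|\leq\sigma$. They are the only sets to which the proof of \eqref{eq:E} applies \ref{A3}.
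\end{proof}

\section{Concluding discussion}\label{sec:discussion}

The factor $\log n$ enters in Claim~\ref{claim:place}, where the potential must fall by a polynomial factor before the last target of every possible starting vertex has a cop. We have not tried to remove it. That is done by multi-stage strategies in \cite{PW} for $k=2$ and in \cite{D} for $k\geq\log^3n$, and we do not reprove those results. Corollary~\ref{cor:all} suggests the remaining range.

\begin{question}
Is $c(\Gknp)=O(\sqrt{n/k})$ whp when $3\leq k<\log^3n$ and $\log^3n\leq\Delta\leq n/k$?
\end{question}

The exponent $3$ in the condition on $\Delta$ has a simple source in our proof. The union bound in Lemma~\ref{lem:step} needs $\delta^2\Delta$ to be a large enough multiple of $\log n$, and $\delta$ is chosen of order $1/\log n$ so that the error survives $o(\log n)$ iterations. Reaching degrees near the connectivity threshold, as \cite{PW} does for graphs, would need a different treatment of small sets.

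\end{document}
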